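# A Short Proof of the Uniform Error Bounds for Local PCA in Large-Dimensional Nonlinear Factor Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives an elementary proof of the main theorem of Feng (2023) on local principal component analysis in nonlinear factor models. The theorem bounds the sup-norm errors of estimated local factors and loadings, uniformly over neighborhoods, when factor strengths differ and the noise has finitely many moments. One moment calculation produces a norm in which the noise acts as a small operator. The triangle inequality in that norm, applied to the singular vector equations, then yields the bounds. No leave-one-out construction, subspace perturbation theorem, matrix concentration inequality or grouping of factors is needed. The original rates, including their logarithmic factors, are obtained under weaker assumptions.

## 1 Introduction

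Large panels are often summarized by a few unobserved characteristics of each unit. When the link between these characteristics and the observed features is unknown, a natural model is
$$
x_{il}=\eta_l(\alpha_i)+u_{il},\qquad 1\le i\le n,\quad 1\le l\le p,
$$
with latent variables $\alpha_i\in\mathbb R^r$ and unspecified functions $\eta_l$. Feng (2023) estimates this model by *local PCA*: some features are used to find $K$ neighbors of each unit, and principal components are extracted from the other features of those neighbors. The main result there (Theorem 4.2 and Corollary 4.2.1) gives sup-norm bounds for the local factors, the loadings and the fitted mean. These bounds lead to the optimal uniform rate of nonparametric regression.

The result is delicate because local factors can have very different strengths, and the weakest may only just exceed the noise level. The original proof rests on four supplementary lemmas. It bounds the noise with the matrix Bernstein and Fuk–Nagaev inequalities, sorts the factors into groups of comparable strength, and applies the Davis–Kahan theorem inductively over the groups. It then runs a coupled row and column leave-one-out argument based on Abbe et al. (2020).

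In this paper we replace all of these steps with two short lemmas, in the spirit of the simplifications of linear factor theory by Bai and Ng (2020). We make three contributions.

First, we construct a norm that dominates the sup-norm, agrees with it on a prescribed list of vectors, and gives the noise an operator norm of the order of the desired error (Lemma A.1). The construction needs only the observation that a short random walk seldom revisits a vertex. Controlling eigenvectors through powers of the noise is an established idea: see Erdős et al. (2013) and Eldridge, Belkin and Wang (2018), who combine walk counts with a Neumann series. Chen, Cheng and Fan (2021) obtain the scale $\sqrt{n\log n}$ per power for square matrices with independent entries, and Yan and Levin (2025) give related bounds. Separating the steps that reach a new vertex from the others goes back at least to Füredi and Komlós (1981). Building a norm from the powers of an operator is the device of Rota and Strang (1960). Our version of the count handles rectangular shape, truncation bias and the spectral norm at once.

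Second, we show that this norm reduces the theorem to an inequality for one sample singular vector at a time (Lemma A.2). Ratios and gaps among the retained singular values never enter. The closest general results we know take longer routes. Tran and Vu (2025) remove condition numbers and gap assumptions for exactly low-rank signals by a combinatorial contour integration. Mehrotra et al. (2026) adapt that method to row-wise bounds for approximately low-rank signals, with additional logarithmic factors. Huang and Gu (2026), like Feng (2023), apply leave-one-out arguments to blocks of singular values.

Third, the argument needs less than the original. It drops the assumption on the ratios of consecutive factor strengths, relaxes the growth condition on $(n,p,K)$, and allows the number of factors to be chosen from the data.

The remaining sections are arranged as follows. Sections 2 and 3 recall the model and the estimator, Section 4 states the results, and Section 5 concludes. Appendix A contains the proofs, and the whole proof of the main theorem is Section A.2. Appendix B derives the optimal rate from smoothness conditions. No lemma of Feng (2023) is used.

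## 2 Nonlinear Factor Model

Write the model as $X=H+U$, where $X$, $H$ and $U$ are the $n\times p$ matrices with entries $x_{il}$, $\eta_l(\alpha_i)$ and $u_{il}$. The functions $\eta_l$ are nonrandom, $\mathscr F=\sigma(\alpha_1,\dots,\alpha_n)$, and $\mathbb E[u_{il}\mid\mathscr F]=0$. All limits are taken as $n,p,K\to\infty$. We start from the regularity conditions of Feng (2023).

**Assumption 2.1 (Regularities).**

(a) The $\alpha_i$ are i.i.d. Their support $\mathcal A\subset\mathbb R^r$ is compact and convex, and their density lies between two positive constants on $\mathcal A$.

(b) The functions $\eta_l$ are uniformly bounded on $\mathcal A$.

(c) Given $\mathscr F$, the $u_{il}$ are independent, and $\mathbb E[|u_{il}|^{2+\nu}\mid\mathscr F]\le C$ almost surely for fixed constants $\nu>0$ and $C$.

Only part (c) is needed for the main theorem.

### 2.1 Notation

**Matrices.** For vectors, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the Euclidean, $\ell_1$ and sup-norms. For a matrix $A$, $\|A\|$ is the spectral norm, $\|A\|_{\max}$ is the largest absolute entry, and $s_j(A)$ is the $j$th largest singular value. The transpose, the $i$th row and the $j$th column are $A'$, $A_{i\cdot}$ and $A_{\cdot j}$.

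**Asymptotics.** We write $a\lesssim b$ for $a=O(b)$, $a\lesssim_{\mathbb P}b$ for $a=O_{\mathbb P}(b)$, and $a\asymp b$ when $a\lesssim b\lesssim a$. "With probability approaching one" is shortened to w.p.a. 1.

**Others.** Let $[n]=\{1,\dots,n\}$, $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$, and
$$
\delta_{Kp}=\sqrt{(K\wedge p)/\log(n\vee p)},\qquad h=(K/n)^{1/r}.
$$

## 3 Estimation Procedure

**Feature-wise splitting.** The columns of $X$ are divided into two fixed blocks $X^\dagger$ and $X^\ddagger$, each with a number of columns of order $p$. The matrices $H$ and $U$ are divided in the same way. Let $J$ be the number of columns of $X^\ddagger$.

**$K$-nearest neighbors matching.** Given a distance $\rho$ computed from $X^\dagger$, the set $\mathcal N_i$ consists of $i$ and the $K-1$ other units closest to it, with ties broken by index. Let $X_i$, $H_i$ and $U_i$ be the $K\times J$ submatrices of $X^\ddagger$, $H^\ddagger$ and $U^\ddagger$ with rows in $\mathcal N_i$.

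**Local principal component analysis.** Choose numbers of factors $d_i$, bounded by a constant $\bar d$. The estimator $\widehat\Lambda_i\widehat F_i'$ is a best rank-$d_i$ least squares approximation of $X_i$. It is normalized so that $\widehat F_i'\widehat F_i/J=I$ and $\widehat\Lambda_i'\widehat\Lambda_i/K$ is diagonal with nonincreasing entries.

By the Eckart–Young theorem, this is a truncated singular value decomposition. Dropping the index $i$, let $\widehat\upsilon_j=s_j(X)/\sqrt{KJ}$. The $j$th columns of $\widehat F$ and $\widehat\Lambda$ are then $\widehat f_j$ and $\widehat\upsilon_j\widehat g_j$, where
$$
X\widehat f_j/J=\widehat\upsilon_j\widehat g_j,\qquad X'\widehat g_j/K=\widehat\upsilon_j\widehat f_j,\qquad \|\widehat g_j\|^2=K,\qquad\|\widehat f_j\|^2=J. \tag{3.1}
$$

## 4 Main Results

We first record the bound on the matching error and then turn to the main theorem. The numbering of the results follows the September 2026 version of Feng (2023).

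### 4.1 $K$-Nearest Neighbors Matching

**Assumption 4.1 (Indirect Matching).** There are constants $\rho_0\in\mathbb R$ and $\underline\varsigma,\bar\varsigma>0$, and a positive sequence $a_p\to0$, such that:

(a) $\max_{i\ne j}|\rho(X^\dagger_{i\cdot},X^\dagger_{j\cdot})-\rho(H^\dagger_{i\cdot},H^\dagger_{j\cdot})-\rho_0|\lesssim_{\mathbb P}a_p$;

(b) $\|\alpha_i-\alpha_j\|^{\underline\varsigma}\lesssim_{\mathbb P}\rho(H^\dagger_{i\cdot},H^\dagger_{j\cdot})\lesssim_{\mathbb P}\|\alpha_i-\alpha_j\|^{\bar\varsigma}$, uniformly over pairs with $\alpha_i\ne\alpha_j$.

**Theorem 4.1 (Indirect Matching).** *Let Assumptions 2.1(a) and 4.1 hold, with $\log(n/K)/K\to0$ and $K\log n/n\to0$. Then*
$$
\max_{i\in[n]}\max_{j\in\mathcal N_i}\|\alpha_i-\alpha_j\|\lesssim_{\mathbb P}h^{\bar\varsigma/\underline\varsigma}+a_p^{1/\underline\varsigma}.
$$

This result is used only in Appendix B.

### 4.2 Local Principal Component Analysis

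The targets $\Lambda_i$ and $F_i$ are obtained by applying the same PCA step to $H_i$ in place of $X_i$. Thus
$$
H_i=\Lambda_iF_i'+\Xi_i,\qquad \Lambda_i=G_i\Upsilon_i,\qquad G_i'G_i/K=F_i'F_i/J=I, \tag{4.1}
$$
where $\Upsilon_i=\operatorname{diag}(\upsilon_{1,i},\dots,\upsilon_{d_i,i})$ and $\upsilon_{1,i}\ge\dots\ge\upsilon_{d_i,i}>0$. Any nonuniqueness is resolved by a rule depending only on $H_i$. Put $\mathfrak r_i=\|\Xi_i\|_{\max}$.

**Assumption 4.2 (Local Approximation).**

(a) $\max_i(\|G_i\|_{\max}\vee\|F_i\|_{\max})\lesssim_{\mathbb P}1$.

(b) $\max_i(\delta_{Kp}^{-1}+\mathfrak r_i)/\upsilon_{d_i,i}=o_{\mathbb P}(1)$.

These are parts (a) and (c) of the corresponding assumption in Feng (2023). The first keeps the target components spread out. The second places the weakest retained component above the noise and the approximation error.

**Theorem 4.2.** *Let Assumptions 2.1(c) and 4.2 hold, and suppose that*
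$$
(np)^{\frac{2}{2+\nu}}\,\delta_{Kp}^{-2}\to0. \tag{4.2}
$$
*Put $R_i=F_i'\widehat F_i/J$. Then, w.p.a. 1, all singular values of all the $R_i$ lie in $[1/2,1]$. Moreover,*
$$
\max_{i\in[n]}\max_{j\in[d_i]}\frac{\|(\widehat F_i-F_i(R_i')^{-1})_{\cdot j}\|_\infty}{(\delta_{Kp}^{-1}+\mathfrak r_i)\,\upsilon_{j,i}^{-1}}\lesssim_{\mathbb P}1,
\qquad
\max_{i\in[n]}\max_{j\in[d_i]}\frac{\|(\widehat\Lambda_i-\Lambda_iR_i)_{\cdot j}\|_\infty}{\delta_{Kp}^{-1}+\mathfrak r_i}\lesssim_{\mathbb P}1.
$$

**Corollary 4.2.1.** *In the setting of Theorem 4.2,*
$$
\max_{i\in[n]}\frac{\|\widehat\Lambda_i\widehat F_i'-H_i\|_{\max}}{\delta_{Kp}^{-1}+\mathfrak r_i}\lesssim_{\mathbb P}1.
$$

**Remark 4.1 (Comparison with the original statement).** Feng (2023) obtains the same rates assuming $(np)^{2/\nu}\delta_{Kp}^{-2}\lesssim1$. This implies (4.2), because $2/(2+\nu)<2/\nu$. The original statement also imposes Assumptions 2.1(a), 2.1(b) and 4.1, and requires consecutive strengths to be either comparable or of different orders. It is therefore a special case of the results above.

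**Remark 4.2 (Selecting the number of local factors).** The union bound over $i$ in the proof can be taken over all pairs $(i,d)$ with $d\le\bar d$, and the rest of the argument is deterministic. Hence $d_i\le\bar d$ may depend on all the data, provided Assumption 4.2 holds for the selected values.

## 5 Conclusion

The uniform theory of local PCA follows from one moment bound and the singular vector equations. The estimated singular vectors depend on the noise, but the signal maps them to combinations of a short list of vectors that do not. A norm adapted to this list absorbs the dependence, whatever the relative strengths of the factors.

## Appendix A: Proofs

### A.1 Indirect Matching

We use two Chernoff bounds for a binomial variable $B$, here and in Appendix B. If $\mathbb EB\ge\lambda$, then $\mathbb P(B\le\lambda/2)\le e^{-\lambda/8}$. If $\mathbb EB\le\lambda$, then $\mathbb P(B\ge2\lambda)\le e^{-\lambda/3}$.

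**Proof of Theorem 4.1.** Considering $K\le\sqrt n$ and $K>\sqrt n$ separately shows that $K/\log n\to\infty$. Also $h\to0$.

For $\alpha\in\mathcal A$ and $0<t\le1$, the set $\alpha+t(\mathcal A-\alpha)$ is contained in $\mathcal A$ and lies within distance $t\operatorname{diam}(\mathcal A)$ of $\alpha$. Its probability is at least a constant times $t^r$. So for a large fixed $C$, the number of other units within $Ch$ of $\alpha_i$ is, given $\alpha_i$, binomial with mean at least $2K$. With probability at least $1-ne^{-K/4}\to1$, every $i$ therefore has a set $\mathcal S_i$ of $K$ other units within distance $Ch$.

For $j\in\mathcal N_i\setminus\{i\}$, the definition of $\mathcal N_i$ gives $\rho(X^\dagger_{i\cdot},X^\dagger_{j\cdot})\le\max_{s\in\mathcal S_i}\rho(X^\dagger_{i\cdot},X^\dagger_{s\cdot})$. As in Feng (2023), Assumption 4.1 then yields, uniformly in $i$ and $j$,
$$
\|\alpha_i-\alpha_j\|^{\underline\varsigma}\lesssim_{\mathbb P}\rho(H^\dagger_{i\cdot},H^\dagger_{j\cdot})\le\max_{s\in\mathcal S_i}\rho(H^\dagger_{i\cdot},H^\dagger_{s\cdot})+O_{\mathbb P}(a_p)\lesssim_{\mathbb P}h^{\bar\varsigma}+a_p.\qquad\square
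$$

### A.2 Local PCA

#### A.2.1 Useful Facts and Lemmas

The two lemmas concern a single $K\times J$ matrix. Let $\Omega$ be the disjoint union of its row indices and its column indices, so that $\mathbb R^\Omega=\mathbb R^K\times\mathbb R^J$. We view $g\in\mathbb R^K$ as $(g,0)$ and $f\in\mathbb R^J$ as $(0,f)$. For a $K\times J$ matrix $A$, define the rescaled dilation
$$
T_A(g,f)=(Af/J,\ A'g/K).
$$
As in (3.1), each singular value of $A/\sqrt{KJ}$ is an eigenvalue of $T_A$. We also use Weyl's inequality, $|s_j(A+B)-s_j(A)|\le\|B\|$.

Call $U$ *$\varepsilon$-small on* a set $\mathcal V\subset\mathbb R^\Omega$ if there is a norm $\|\cdot\|_*$ on $\mathbb R^\Omega$ such that, for all $\psi\in\mathbb R^\Omega$ and $v\in\mathcal V$,
$$
\|\psi\|_\infty\le\|\psi\|_*,\qquad \|v\|_*=\|v\|_\infty,\qquad \|T_U\psi\|_*\le\varepsilon\|\psi\|_*. \tag{A.1}
$$
The norm may depend on $U$.

**Lemma A.1 (A Norm Adapted to the Noise).** *Let $U$ have independent entries with mean zero and variance at most one. Let $L$ be an integer with $\log(K+J)\le L\le K\wedge J$, and put $\delta=\sqrt{(K\wedge J)/L}$. Let $\bar U$ have entries $\bar u=u\mathbf 1\{|u|\le\delta\}$. If $\mathcal V$ is a nonrandom set of at most $2(K+J)$ vectors, then with probability at least $1-3e^{-2L}$, $\bar U$ is $\varepsilon$-small on $\mathcal V$ for $\varepsilon=4e^6/\delta$.*

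**Lemma A.2 (Deterministic Bounds).** *Let $X=\Lambda F'+\Xi+U$, where $\Lambda=G\Upsilon$, $G'G/K=F'F/J=I_d$, and $\Upsilon$ is diagonal with entries $\upsilon_1\ge\dots\ge\upsilon_d>0$. Suppose that $\|G\|_{\max}\vee\|F\|_{\max}\le\mu$ and $\|\Xi\|_{\max}\le\mathfrak r$. Suppose also that $U$ is $\varepsilon$-small on the set of columns of $G$, $F$, $\Xi$ and $\Xi'$.*

*Put $\gamma=\varepsilon+\mathfrak r$ and $\kappa=\mu\sqrt d$, and let $\widehat\Lambda,\widehat F$ be the rank-$d$ PCA estimates from $X$. If $\upsilon_d\ge40\mu d\gamma$, then the singular values of $R=F'\widehat F/J$ lie in $[1/2,1]$, and for all $j\in[d]$:*

(i) $\|(\widehat\Lambda-\Lambda R)_{\cdot j}\|_\infty\le10\kappa\gamma$;

(ii) $\|(\widehat F-F(R')^{-1})_{\cdot j}\|_\infty\le60\kappa^2\gamma/\upsilon_j$;

(iii) $\|\widehat\Lambda\widehat F'-\Lambda F'\|_{\max}\le160d\kappa^3\gamma$.

#### A.2.2 Proof of Theorem 4.2 and Corollary 4.2.1

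Condition on $\mathscr F$ and $X^\dagger$. This fixes the neighborhoods and the decompositions (4.1), while the entries of $U^\ddagger$ remain independent and centered. After dividing $X^\ddagger$ by a constant, we may assume their variances are at most one.

Take $L=\lceil\log(n+p)\rceil$. Then $\delta\asymp\delta_{Kp}$, and (4.2) gives $\delta\to\infty$, so eventually $L\le K\wedge J$. By Markov's inequality and (4.2),
$$
\mathbb P\Big(\max_{i,l}|u_{il}|>\delta\Big)\lesssim np\,\delta^{-2-\nu}\to0 .
$$
So w.p.a. 1 the truncation changes no entry.

Let $\mathcal V_i$ consist of the columns of $G_i$, $F_i$, $\Xi_i$ and $\Xi_i'$. It has at most $2d_i+K+J\le2(K+J)$ elements. Apply Lemma A.1 to each $i$, and note that $3ne^{-2L}\to0$. It follows that, w.p.a. 1, every $U_i$ is $\varepsilon$-small on $\mathcal V_i$ with $\varepsilon\asymp\delta_{Kp}^{-1}$.

By Assumption 4.2, $\mu=\max_i(\|G_i\|_{\max}\vee\|F_i\|_{\max})$ is $O_{\mathbb P}(1)$, and w.p.a. 1 we have $\upsilon_{d_i,i}\ge40\mu\bar d(\varepsilon+\mathfrak r_i)$ for all $i$. Lemma A.2 then applies to all neighborhoods at once. Its bound on $R$ and parts (i) and (ii) give the theorem. Part (iii) and $\|\Xi_i\|_{\max}=\mathfrak r_i$ give the corollary. $\square$

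#### A.2.3 Proofs of Supporting Lemmas

**Proof of Lemma A.1.** Write $T=T_{\bar U}$, and note that $\delta\ge1$. Each entry satisfies
$$
|\mathbb E\bar u^s|\le\delta^{s-2}\qquad\text{for every integer }s\ge1. \tag{A.2}
$$
For $s\ge2$, this follows from $|\bar u|\le\delta$ and $\mathbb E\bar u^2\le1$. For $s=1$, we have $|\mathbb E\bar u|=|\mathbb E[u\mathbf 1\{|u|>\delta\}]|\le1/\delta$.

*Step 1: One moment bound.* Regard $\Omega$ as the vertex set of the complete bipartite graph between rows and columns. Write $\bar u_{xy}=\bar u_{yx}$ for the entry of $\bar U$ on the edge $xy$.

Fix $x\in\Omega$, $v\in\mathbb R^\Omega$ and $1\le k\le L$. Let $x=x_0,x_1,\dots,x_k$ be a random walk, independent of $U$, that always jumps to a uniformly chosen vertex on the opposite side. With $\mathbb E_w$ denoting expectation over the walk,
$$
(T^kv)(x)=\mathbb E_w[\bar u_{x_0x_1}\cdots\bar u_{x_{k-1}x_k}\,v(x_k)].
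$$
Let $q$ be the smallest even integer with $N:=qk\ge L$, so that $L\le N\le3L$. The $q$th power of this expression is an expectation over $q$ independent walks from $x$. Run them one after another, for $N$ steps in all. Call a step a *return* if it lands on a vertex already visited by any of the walks, and let $S$ be the number of returns.

A step that is not a return uses a new edge. So the walks use $M\ge N-S$ distinct edges, with multiplicities summing to $N$. Given the walks, independence and (A.2) show that the product of the $N$ entries has expectation at most $\delta^{N-2M}\le\delta^{2S-N}$ in absolute value.

Before any step, at most $N$ vertices have been visited. Hence, whatever the past, that step is a return with probability at most $N/(K\wedge J)\le3/\delta^2$. Conditioning step by step gives $\mathbb E_w\delta^{2S}\le(1+\delta^2\cdot3/\delta^2)^N=4^N$. Therefore
$$
\mathbb E\big[(T^kv)(x)^q\big]\le\|v\|_\infty^q\,\delta^{-N}\,\mathbb E_w\delta^{2S}\le\|v\|_\infty^q\,(4/\delta)^N .
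$$
Since $\varepsilon/e=4e^5/\delta$, Markov's inequality gives
$$
\mathbb P\big(|(T^kv)(x)|>(\varepsilon/e)^k\|v\|_\infty\big)\le e^{-5N}\le e^{-5L}.
$$

*Step 2: The norm.* Let $\mathcal V^+$ be $\mathcal V$ together with the $K+J$ coordinate vectors. There are at most $3e^{3L}$ triples $(x,k,v)\in\Omega\times[L]\times\mathcal V^+$. So with probability at least $1-3e^{-2L}$,
$$
\|T^kv\|_\infty\le(\varepsilon/e)^k\|v\|_\infty\qquad\text{for all }k\in[L],\ v\in\mathcal V^+. \tag{A.3}
$$
On this event, expanding an arbitrary $\psi$ in coordinate vectors gives
$$
\|T^L\psi\|_\infty\le(K+J)(\varepsilon/e)^L\|\psi\|_\infty\le\varepsilon^L\|\psi\|_\infty. \tag{A.4}
$$
Define
$$
\|\psi\|_*=\max_{0\le k<L}\varepsilon^{-k}\|T^k\psi\|_\infty .
$$
The term $k=0$ gives the first property in (A.1), and (A.3) gives the second. For the third, $\|T\psi\|_*=\varepsilon\max_{1\le k\le L}\varepsilon^{-k}\|T^k\psi\|_\infty$. The terms with $k<L$ are at most $\|\psi\|_*$ by definition, and so is the term $k=L$ by (A.4). $\square$

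**Proof of Lemma A.2.** The normalization of $G$ forces $\mu\ge1$, so $\kappa\ge1$. By (A.1), every eigenvalue of $T_U$ has modulus at most $\varepsilon$, so $\|U\|\le\varepsilon\sqrt{KJ}$. Also $\|\Xi\|\le\mathfrak r\sqrt{KJ}$. Weyl's inequality now gives
$$
\widehat\upsilon_j\ge\upsilon_j-\gamma\ge\upsilon_j/2\ge20\gamma,\qquad j\in[d].
$$

*Step 1: The singular vector equation.* Fix $j$ and put
$$
\psi=(\widehat g_j,\widehat f_j),\qquad a_j=\Upsilon F'\widehat f_j/J,\qquad b_j=\Upsilon G'\widehat g_j/K.
$$
Equation (3.1) reads
$$
\widehat\upsilon_j\psi=(Ga_j,Fb_j)+T_\Xi\psi+T_U\psi. \tag{A.5}
$$
Taking Euclidean norms in the first block gives
$$
\|a_j\|=\|Ga_j\|/\sqrt K\le\widehat\upsilon_j+\|\Xi+U\|/\sqrt{KJ}\le2\widehat\upsilon_j .
$$
The second block gives $\|b_j\|\le2\widehat\upsilon_j$ in the same way. Each column of $G$ or $F$ has $*$-norm at most $\mu$, so
$$
\|(Ga_j,Fb_j)\|_*\le\mu(\|a_j\|_1+\|b_j\|_1)\le4\kappa\widehat\upsilon_j .
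$$
Similarly, $T_\Xi\psi$ is a linear combination of the columns of $\Xi$ and $\Xi'$. The absolute values of its coefficients sum to $\|\widehat f_j\|_1/J+\|\widehat g_j\|_1/K\le2$, so $\|T_\Xi\psi\|_*\le2\mathfrak r$.

Taking the $*$-norm of (A.5) therefore yields
$$
\widehat\upsilon_j\|\psi\|_*\le4\kappa\widehat\upsilon_j+2\mathfrak r+\varepsilon\|\psi\|_* .
$$
Since $2\mathfrak r\le\kappa\widehat\upsilon_j$ and $\varepsilon\le\widehat\upsilon_j/2$, we get $\|\psi\|_*\le10\kappa$. The last two terms of (A.5) thus have total sup-norm at most $2\mathfrak r+10\kappa\varepsilon\le10\kappa\gamma$. We have shown that
$$
\|\widehat f_j\|_\infty\le10\kappa,\qquad\|\widehat\upsilon_j\widehat g_j-Ga_j\|_\infty\le10\kappa\gamma,\qquad\|\widehat\upsilon_j\widehat f_j-Fb_j\|_\infty\le10\kappa\gamma. \tag{A.6}
$$
Because $\widehat\upsilon_j\widehat g_j=\widehat\Lambda_{\cdot j}$ and $Ga_j=(\Lambda R)_{\cdot j}$, the middle bound is (i).

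*Step 2: The rotation.* By the last bound in (A.6), $\widehat F=FB+Z$, where $B$ has columns $b_j/\widehat\upsilon_j$ and $\|Z_{\cdot j}\|_\infty\le10\kappa\gamma/\widehat\upsilon_j$. In particular,
$$
\|Z\|/\sqrt J\le20\kappa\sqrt d\,\gamma/\upsilon_d\le1/2 .
$$
For a unit vector $w$, the unit vector $\widehat Fw/\sqrt J$ is therefore within $1/2$ of the column space of $F$. Its projection on that space has length $\|Rw\|$, so $1/2\le\|Rw\|\le1$.

Multiplying $\widehat F=FB+Z$ by $\widehat F'/J$ gives $I=R'B+\widehat F'Z/J$. Solving for $B$, we obtain
$$
\widehat F-F(R')^{-1}=Z-F(R')^{-1}\widehat F'Z/J .
$$
Now $\|\widehat F'Z_{\cdot j}/J\|\le\|Z_{\cdot j}\|_\infty$, $\|(R')^{-1}\|\le2$, and $\|Fc\|_\infty\le\kappa\|c\|$ for all $c$. Hence
$$
\|(\widehat F-F(R')^{-1})_{\cdot j}\|_\infty\le(1+2\kappa)\|Z_{\cdot j}\|_\infty\le30\kappa^2\gamma/\widehat\upsilon_j. \tag{A.7}
$$
This gives (ii), since $\widehat\upsilon_j\ge\upsilon_j/2$.

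*Step 3: The fitted matrix.* Use the decomposition from Feng (2023),
$$
\widehat\Lambda\widehat F'-\Lambda F'=(\widehat\Lambda-\Lambda R)\widehat F'+\Lambda R\,(\widehat F-F(R')^{-1})'.
$$
By (A.6), the first term has entries at most $100d\kappa^2\gamma$ in absolute value. For the second, $\|(\Lambda R)_{\cdot j}\|_\infty=\|Ga_j\|_\infty\le2\kappa\widehat\upsilon_j$, which cancels the denominator in (A.7). Its entries are thus at most $60d\kappa^3\gamma$ in absolute value. This proves (iii). $\square$

## Appendix B: The Rate under Primitive Conditions

Feng (2023, Theorem A.4) reaches the nonparametric rate by transferring properties of a Taylor expansion to the targets (4.1). Lemma A.2 does not require $\Xi$ to be orthogonal to $G$ or $F$, so we can apply it to the Taylor expansion directly.

**Theorem B.1.** *Fix an integer $m\ge1$ and take $d_i=d=\binom{m-1+r}{r}$. Let Assumptions 2.1 and 4.1 hold with $\underline\varsigma=\bar\varsigma$. Assume (4.2) and the following conditions:*

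(i) *The $\eta_l$ are $m$ times continuously differentiable, with derivatives up to order $m$ bounded uniformly in $l$.*

(ii) *Let $W_i$ be the $J\times d$ matrix with entries $\partial^\beta\eta_l(\alpha_i)/\beta!$, for $l$ in the PCA block and multi-indices $|\beta|<m$. For a constant $c>0$, $\min_is_d(W_i'W_i/J)\ge c$ w.p.a. 1.*

(iii) *$K\log n/n\to0$, $\delta_{Kp}^{-1}=o(h^{m-1})$, and $a_p^{1/\underline\varsigma}\lesssim h$.*

*Then $\max_i\|\widehat\Lambda_i\widehat F_i'-H_i\|_{\max}\lesssim_{\mathbb P}\delta_{Kp}^{-1}+h^m$.*

Suppose these conditions hold with $\log p\lesssim\log n$ and $K\asymp n^{\frac{2m}{2m+r}}(\log n)^{\frac r{2m+r}}\lesssim p$. The bound is then $(\log n/n)^{m/(2m+r)}$, the optimal uniform rate of Stone (1982).

**Proof.** Condition (4.2) gives $K/\log n\to\infty$, so Theorem 4.1 applies. Outside an event of arbitrarily small limiting probability, $\|\alpha_j-\alpha_i\|\le Ch$ for all $i$ and $j\in\mathcal N_i$, with $C$ fixed. We work on this event, and constants may depend on $C$.

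Let $\phi(z)=(z^\beta)_{|\beta|<m}$, let $Q_i$ have rows $\phi((\alpha_j-\alpha_i)/h)'$ for $j\in\mathcal N_i$, and let $D=\operatorname{diag}(h^{|\beta|})$. Both $Q_i$ and $W_i$ have bounded entries, and Taylor's theorem gives
$$
H_i=Q_iDW_i'+\widetilde\Xi_i,\qquad\|\widetilde\Xi_i\|_{\max}\lesssim h^m .
$$

*Step 1: The design matrix.* For a unit vector $a$, put $E(a,t)=\{z:\|z\|\le C,\ |a'\phi(z)|\le t\}$. The zero set of a nonzero polynomial has volume zero. By compactness of the unit sphere, it follows that $\sup_a\operatorname{vol}E(a,t)\to0$ as $t\to0$.

Fix $t>0$ so that $\operatorname{vol}E(a,2t)$ times the upper density bound is at most $1/8$ for all $a$. Choose a finite set of unit vectors $\tilde a$ such that each $E(a,t)$ is contained in some $E(\tilde a,2t)$. Given $\alpha_i$, the number of $j\ne i$ with $(\alpha_j-\alpha_i)/h\in E(\tilde a,2t)$ is binomial with mean at most $nh^r/8=K/8$. It exceeds $K/4$ with probability at most $e^{-K/24}$.

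Take a union bound over $i$ and $\tilde a$. Then w.p.a. 1, for every $i$ and every unit vector $a$, at least $K-1-K/4\ge K/2$ entries of $Q_ia$ exceed $t$ in absolute value. Hence $s_d(Q_i'Q_i/K)\ge t^2/2$ for all $i$.

*Step 2: Application of the lemmas.* Write $Q_iDW_i'=\widetilde G_i\widetilde\Upsilon_i\widetilde F_i'$, normalized as in (4.1). By Step 1 and (ii), the smallest diagonal entry of $\widetilde\Upsilon_i$ is at least a constant times $h^{m-1}$.

Each column of $\widetilde G_i$ has the form $Q_ib$ with $\|Q_ib\|^2=K$, so $\|b\|\le\sqrt2/t$ and its entries are bounded. The same reasoning, with $W_i$ in place of $Q_i$, bounds the entries of $\widetilde F_i$.

This decomposition is determined by $\mathscr F$ and $X^\dagger$, and $\delta_{Kp}^{-1}+h^m=o(h^{m-1})$. The argument of Section A.2.2 therefore applies with it in place of (4.1), and Lemma A.2(iii) gives the result. $\square$
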